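# Exact dynamic critical exponent of the *XY* model in small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of the *XY* model on Watts-Strogatz networks of $N$ vertices is studied analytically. For every connection range $k\ge2$ and every rewiring probability $P>0$, we characterize the critical temperature exactly and prove that the equilibrium autocorrelation of the magnetization decays there at time $N^{1/2+o(1)}$. The dynamic exponent is therefore $\bar z=1/2$, for Metropolis, heat-bath and Langevin dynamics alike. We also obtain the crossover to the high-temperature phase, which gives $\bar\nu=2$.

## I. Introduction

Random shortcuts change the collective behavior of a spin system. A ring of planar spins never orders, but it does once a fraction $P$ of its edges is rewired as proposed by Watts and Strogatz (WS) [1]. Kim *et al.* found mean-field static exponents for this transition by simulation [2]. Medvedyeva, Holme, Minnhagen and Kim then measured a critical time scale $N^{\bar z}$ with $\bar z=0.54(3)$ for $P\gtrsim0.03$, and conjectured mean-field dynamics for all $P>0$ [3].

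Analytical work on small-world spin systems has used scaling arguments [4] and the cavity method [5]. Rigorous critical time scales are known on the complete graph [6]. For the critical Ising model on sparse random graphs there are polynomial upper bounds [7] and a lower bound of order $N^{1/2}$ [8]. For planar spins on sparse graphs, the spectral gap bounds we know are high-temperature results [9,10]. The most recent one [10] requires $2T$ to exceed the largest adjacency eigenvalue, and thus $T>3$ on the networks of Ref. [3], where $T_c\approx2.23$ at $P=0.2$. The sampler of Ref. [11] reaches the threshold of the regular tree, but it does not use local spin dynamics.

In this paper we prove $\bar z=1/2$ for the equilibrium dynamics on the WS network itself, with its triangles and quenched disorder, for every $P>0$. To our knowledge, no matching upper and lower bounds were known for this model.

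## II. *XY* model on the WS network

Place $N$ vertices on a ring and join each to its next $k\ge2$ neighbors. Each edge is rewired with probability $P$. It then keeps its first end, the *tail* $e^-$, and receives a random *head* $e^+$, with loops and double edges forbidden. Rewired edges are called *shortcuts*.

The spins $\sigma_x=e^{i\theta_x}$ have energy $H=-\sum_{\{x,y\}}\cos(\theta_x-\theta_y)$, summed over edges. We write $\langle\cdot\rangle$ for the Gibbs average at $\beta=1/T$ on a given network, and set
$$G(x,y)=\langle\sigma_x\bar\sigma_y\rangle,\qquad \chi_x=\sum_yG(x,y),\qquad \chi=\frac1N\sum_x\chi_x,$$
$$M=\sum_x\sigma_x,\qquad m=M/N,\qquad X=M/\sqrt{N\chi}.$$
Each spin attempts a Metropolis move at rate one, with a trial increment uniform in a fixed symmetric interval. In the stationary process we consider
$$C_M(t)=\langle X(t)\bar X(0)\rangle,\qquad Q(t)=\langle\operatorname{sgn}\operatorname{Re}M(t)\,\operatorname{sgn}\operatorname{Re}M(0)\rangle .$$
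The second is the observable of Ref. [3], except that the initial state is the Gibbs state conditioned on $\operatorname{Re}M>0$ instead of the aligned state.

To locate the transition, cut the ring at every gap that no unrewired edge crosses. We call the pieces *segments*. Let $g(x,y)$ be the correlation when all shortcuts are deleted, and let $d_x$ be the number of tails at $x$. With a bar for the disorder average on the infinite line, put
$$a_0=\overline{\sum_yg(0,y)},\qquad a_1=\overline{\sum_yg(0,y)d_y},\qquad a_2=\overline{\sum_yd_0\,g(0,y)d_y}-\overline{d_0}.$$
Let $r_n=I_n(\beta)/I_0(\beta)$ and $r=r_1$, where $I_n$ is the modified Bessel function. Define $\beta_c$ by
$$\rho(\beta)\equiv r\left(a_1+\sqrt{a_0a_2}\right)=1. \tag{1}$$
The function $\rho$ is locally Lipschitz, and $\rho/r$ is nondecreasing by Ginibre's inequality [12]. Every component of unrewired edges has $k$ tails at its last vertex, so $\rho(\infty)\ge k>1$. Hence $\beta_c$ is finite and unique, and $|\rho-1|$ is of order $|\beta-\beta_c|$. At $P=1$, Eq. (1) reads $r\,[k+\sqrt{k(k-1)}]=1$.

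**Theorem.** *Fix $k\ge2$, $0<P\le1$ and $\lambda,\varepsilon>0$. Let $\beta_c/2\le\beta\le\beta_c+\lambda N^{-1/2}$, and put*
$$\tau=\frac1{|\beta-\beta_c|+N^{-1/2}} .$$
*As $N\to\infty$:*

*(i) $N^{-\varepsilon}\tau\le\chi\le N^\varepsilon\tau$ with probability tending to one.*

*(ii) In probability over the network, $C_M(t)$ and $Q(t)$ tend to $1$ if $t\le N^{-\varepsilon}\tau$, and to $0$ if $t\ge N^\varepsilon\tau$.*

*The same holds for heat-bath and Langevin dynamics.*

## III. Local equilibration method and scaling bounds

The main task is the upper bound on the relaxation time. We construct local combinations of spins whose averages become very small when a tree around them is equilibrated. What remains of them is parallel to $M$, so it cannot hinder a rotation of $M$. The four lemmas of this section are proved in the Appendices.

### A. Conventions

The letters $C$ and $\alpha$ denote large and small positive constants, which may change from line to line. From here on, $a\lesssim b$ means $a\le N^{o(1)}b$, uniformly in vertices and scales. Norms $\|\cdot\|_p$ refer to the Gibbs measure, with $\|\cdot\|=\|\cdot\|_2$. We write $Y=O_*(a)$ if $\|Y\|_p\lesssim a$ for every fixed $p$.

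A gap is a cut with probability $P^{k(k+1)/2}$, and gaps at distance $k$ or more are independent. Segment lengths $|b|$ thus have exponential tails, and the ring averages corresponding to $a_0,a_1,a_2$ have variance $O(1/N)$. Let $\rho_N$ be $\rho$ computed with these ring averages. With probability tending to one,
$$\sum_be^{\alpha|b|}\le CN,\qquad |\rho_N-\rho|\le(\log N)^{1/4}N^{-1/2}, \tag{2}$$
and the empirical law of the segments approaches its limit. We fix such a set of rewired edges, and let $\mathbb E$ average over the heads.

We may take the heads independent and uniform. Indeed, while all degrees stay below $N/2$, the WS law has density at most $\exp[CN^{-1}\sum_e(2k+1+\deg e^-)]\le C$ with respect to the independent law. The degree condition fails with vanishing probability.

### B. Correlations and trails

We use two known inequalities. Correlations $\langle\sigma^q\rangle$, where $\sigma^q=\prod_x\sigma_x^{q_x}$, are nonnegative and increase with the couplings [12]. With arbitrary fixed boundary angles, $|\langle\sigma^q\rangle|$ is at most its value with all boundary angles zero [13].

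A superscript $e$ means that the shortcut $e$ is deleted.

**Lemma 1.** *For any nonnegative couplings and $q_x>0$,*
$$\langle\sigma^q\rangle\le\sum_{y:\,q_y<0}G(x,y)\langle\sigma^q\bar\sigma_x\sigma_y\rangle. \tag{3}$$
*If $F$ is real, $F(-\theta)=-F(\theta)$ and $|\partial F/\partial\theta_x|\le\ell_x$, then*
$$\|F\|_p\le C_p(\ell^TG\ell)^{1/2}. \tag{4}$$
*On our network, with a sum over oriented shortcuts,*
$$G(x,y)\le g(x,y)+r\sum_{e=(z,z')}g(x,z)G^e(z',y). \tag{5}$$

Inequality (3) is a form of the Lieb-Rivasseau lemma [14]. It implies $\langle(\sigma_x\bar\sigma_y)^n\rangle\le G(x,y)^n$ and $r_n\le r\,r_{n-1}$. By iteration it also bounds every correlation by the corresponding sum over Wick pairings.

A *trail* from $x$ to $y$ is a sequence of distinct oriented shortcuts $(z_i,z_i')$, $1\le i\le n$. Its weight is
$$g(x,z_1)\,r\,g(z_1',z_2)\,r\cdots g(z_n',y).$$
Let $W_n(x,y)$ be the total weight of these trails. Define $\tilde W_n$ in the same way, with $g$ replaced by $\tilde g=\max(g,\delta)$ inside each segment. Here $\delta\to0$ sufficiently slowly as $N\to\infty$. Put $L=\lceil\log N/\log(1/r)\rceil$.

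**Lemma 2.** *For all $n$,*
$$\mathbb E\sum_{x,y}W_n(x,y)\le CN\rho_N^n\,e^{-\alpha n^2/N}. \tag{6}$$
*On an event $\mathcal G$ of probability $1-O(N^{-10})$, all degrees are at most $\Delta=C\log N/\log\log N$, and for all $x,z$*
$$\sum_{n\le L}\sum_y\tilde W_n(x,y)\lesssim1,\qquad W_L(x,z)\lesssim1/N. \tag{7}$$

Iterating (5) gives $G\le\sum_nW_n$ entrywise. By (2) and (6),
$$\mathbb E\chi\lesssim\tau. \tag{8}$$
Stopping after $L$ steps gives $G\le S+W_LG$, where $S=\sum_{n<L}W_n$. On $\mathcal G$ we therefore have
$$u_x\equiv\chi_x/\chi\lesssim1,\qquad G(x,y)\le S(x,y)+N^{o(1)}\chi/N, \tag{9}$$
and $S$ is symmetric with row sums $\lesssim1$. These bounds also hold after deleting shortcuts.

### C. Equilibration on trees

We grow a tree $\mathcal T$ of segments from the segment containing a vertex $v$. The root has weight $1$, and its shortcuts have weight $r$. If a segment $b$ of weight $w_b$ was entered at $a$, a shortcut leaving it at $x$ has weight $w_b\,\tilde g(a,x)\,r$. At each step we follow the heaviest shortcut that leads out of $\mathcal T$ and give its weight to the new segment. We stop when that weight is below $\eta_*=N^{-0.6}$.

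A segment is *defective* if it meets a non-tree shortcut with both ends in $\mathcal T$. Let $\pi_v^2$ be the sum of $w_b^2$ over defective segments. For $\eta\ge\eta_*$, let $B_v(\eta)$ be the union of the segments of weight at least $\eta$ that are not defective and have no defective ancestor. By (7), on $\mathcal G$,
$$|B_v(\eta)|\lesssim1/\eta,\qquad \#\{v:y\in B_v(\eta)\}\lesssim1/\eta. \tag{10}$$
We write $E_B$, $\operatorname{Var}_B$ and $\operatorname{Cov}_B$ for Gibbs averages conditioned on the spins outside $B$. The covariance is bilinear.

The local observables are
$$h_v=(\Gamma\sigma)_v\equiv(g^{-1}\sigma)_v-\frac r{1-r^2}\sum_{\text{shortcuts }(v,y)}(\sigma_y-r\sigma_v). \tag{11}$$
The symmetric matrix $\Gamma$ is a version of the Bethe Hessian [15] for segments. Its absolute row sums are $\lesssim1$ on $\mathcal G$. This is because single-spin conditional variances in a segment are bounded below, so that $g\succeq\alpha/|b|$ there.

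**Lemma 3.** *We have $\mathbb E[\pi_v^2;\mathcal G]\lesssim1/N$. The event $\mathcal G$ can be chosen so that every nonempty $B=B_v(\eta)$ satisfies*
$$\operatorname{Var}_Bf\lesssim|B|\sum_{y\in B}E_B|\partial_yf|^2 \tag{12}$$
*for all boundary spins, where $\partial_y=\partial/\partial\theta_y$. Moreover, with $s^2=\eta+\pi_v^2+\chi/N$,*
$$E_B\sigma_v=O_*(s),\qquad E_Bh_v=O_*(s^3), \tag{13}$$
$$\operatorname{Cov}_B(h_v,\bar M)=1+O_*(s),\qquad \operatorname{Cov}_B(h_v,M)=O_*(s). \tag{14}$$

**Lemma 4.** *There is $\alpha_0\in(0,0.1]$ such that, with probability tending to one, all but $N^{1-\alpha_0}$ vertices have $\pi_v^2\le\eta_*$ and, for $B=B_v(\eta_*)$,*
$$E_B\sigma_v=\lambda_vm+O_*(N^{-1/4-\alpha_0}),\qquad E_Bh_v=\lambda_v'|m|^2m+O_*(N^{-3/4-\alpha_0}).$$
*The numbers $\lambda_v,\lambda_v'$ are real and depend only on the network.*

### D. Decomposition into scales

Fix $0<\varepsilon\le0.1$, and suppose $\pi_v^2\le N^{-\varepsilon}$. Start at $\eta_0=N^{-\varepsilon}$ and halve $\eta_i$ repeatedly, ending at $\max(\eta_*,\pi_v^2)$. Put $E_i=E_{B_v(\eta_i)}$, and let $R_v$ be $E_ih_v$ at the last scale. Then $h_v-R_v=\sum_iY_i$, where
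$$Y_0=h_v-E_0h_v,\qquad Y_i=E_{i-1}h_v-E_ih_v\quad(i\ge1).$$
If $\pi_v^2>N^{-\varepsilon}$, we simply set $R_v=h_v$.

Let $\Theta=\Theta(X)$ have bounded first and second derivatives. For any $f$,
$$\langle f\Theta(h_v-R_v)\rangle=\sum_i\langle(f-E_if)\Theta Y_i\rangle+\Big\langle f\sum_iE_i[\Theta Y_i]\Big\rangle. \tag{15}$$
We have $E_iY_i=0$, and the spins in $B$ change $X$ by at most $2|B|/\sqrt{N\chi}$. For $i\ge1$, (10) and (13) therefore give
$$\sqrt{N\chi}\,E_i[\Theta Y_i]=O_*\big(\eta_i^{-1}(\eta_i+\chi/N)^{3/2}\big).$$
For $i=0$ we expand $\Theta$ to first order in the spins of $B$ and use (14). In the same normalization the Taylor remainder is $\lesssim\eta_0^{-2}N^{-1/2}$. With $\bar\partial=\partial/\partial\bar X$, this yields
$$\sqrt{N\chi}\sum_iE_i[\Theta Y_i]=\bar\partial\Theta+O_*\big(N^{-\varepsilon/2}+N^{-0.9}\chi^{3/2}\big). \tag{16}$$

## IV. Results

### A. Susceptibility

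The upper bound in part (i) follows from (8). For the lower bound, take $f=1$, $\Theta=\bar X$ and $\varepsilon=0.1$ in (15) and (16), and note that $\langle h_v\bar M\rangle=\chi(\Gamma u)_v$. Bounding $\langle R_v\bar M\rangle$ by (13), we obtain for $\pi_v^2\le N^{-0.1}$
$$\Big|(\Gamma u)_v-\frac1\chi\Big|\lesssim\frac{N^{-0.05}}\chi+N^{-0.9}\chi^{1/2}+N^{-0.4}\chi^{-1/2}+\frac\chi N+\pi_v^3\sqrt{N/\chi}.$$
By the weighted arithmetic-geometric mean inequality, the second and third terms are at most $N^{-0.2}/\chi+\chi/N$. The left side is always $\lesssim1$, and $\min(1,x)\le x^{2/3}$. Thus on $\mathcal G$, for every $v$,
$$(\Gamma u)_v=\frac1\chi+y_v+y_v',\quad |y_v|\lesssim\frac{N^{-0.05}}\chi+\frac\chi N,\quad |y_v'|\lesssim\pi_v^2\big[(N/\chi)^{1/3}+N^{0.1}\big]. \tag{17}$$

We now average $\Gamma u$ in a second way. Expand the Boltzmann factor of a shortcut $e$ in its Fourier series. By (3), all terms but two in $\chi_{e^\pm}$ contain a factor $G^e(e^-,e^+)$. The Wick bound, integrated over the coupling of $e$, gives $0\le\chi-\chi^e\le C\chi_{e^-}\chi_{e^+}/N$. Hence
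$$u_{e^\pm}=u^e_{e^\pm}+r\,u^e_{e^\mp}+O_*\big(G^e(e^-,e^+)+\chi/N\big). \tag{18}$$
By (8), these errors have total expectation $\lesssim N^{1/2}$.

The head of $e$ is independent of the rest of the network, so $\mathbb Eu^e_{e^+}=1$. Put $\zeta=N^{-1}\sum_e\mathbb Eu^e_{e^-}\lesssim1$. Substituting (18) into (11) gives, up to errors $\lesssim N^{-1/2}$,
$$N^{-1}\mathbb E\,\mathbf 1^Tg\Gamma u=1-ra_1-ra_0\zeta,\qquad N^{-1}\mathbb E\,d^Tg\Gamma u=\zeta-ra_2-ra_1\zeta,$$
where the $a_i$ are the ring averages.

Multiply the first equation by $\sqrt{a_2}$, the second by $\sqrt{a_0}$, and add. The right side becomes $(1-\rho_N)(\sqrt{a_2}+\sqrt{a_0}\,\zeta)$. By (17), the left side is at least $\alpha\,\mathbb E\chi^{-1}-N^{-1/2+o(1)}$. The complement of $\mathcal G$ is negligible throughout, since $u_x\le N$. Thus $\mathbb E\chi^{-1}\lesssim1/\tau$, and Markov's inequality completes part (i).

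In particular, $\chi$ diverges at $\beta_c$, and by monotonicity at all larger $\beta$. By (6) it stays bounded in probability at any fixed $\beta<\beta_c$. So Eq. (1) is the critical point.

### B. Rotation of the magnetization

From now on we assume $\mathcal G$, the conclusion of Lemma 4, $\chi\lesssim N^{1/2}$ and $\sum_v\pi_v^2\lesssim1$. These hold with probability tending to one.

Let $\Psi(X)$ be real, smooth and compactly supported, let $\varphi=\arg X$, and put $\mathcal E(f)=\sum_y\|\partial_yf\|^2$. We claim that for each $0<\varepsilon\le0.1$ there is $\alpha>0$ such that all smooth real $f$ satisfy
$$|\langle f\,\partial_\varphi\Psi\rangle|\lesssim\mathcal R\equiv N^\varepsilon\sqrt{\chi\,\mathcal E(f)}+N^{-\alpha}\|f\|. \tag{19}$$

Choose $\Theta=\bar X\Psi$. Then $\Theta M$ is real, and $\operatorname{Im}\bar\partial\Theta=\frac12\partial_\varphi\Psi$. Multiply (15) by $u_v$ and sum over $v$. By (10), (12) and the Cauchy-Schwarz inequality, scale $i$ contributes to the first term at most
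$$N^{o(1)}\eta_i^{-1}\max_v\|Y_i\|\sqrt{N\mathcal E(f)}\lesssim N^\varepsilon\sqrt{N\mathcal E(f)}.$$
For the second term we use (16) and $\sum_vu_v=N$. Only $\lesssim N^\varepsilon$ vertices have $\pi_v^2>N^{-\varepsilon}$. Since $\Gamma$ is symmetric, the result is
$$\Big\langle f\Theta\sum_v\big[(\Gamma u)_v\sigma_v-u_vR_v\big]\Big\rangle=\sqrt{N/\chi}\,\big[\langle f\bar\partial\Theta\rangle+O_*(\mathcal R)\big]. \tag{20}$$
It remains to show that the imaginary part of the left side is $\lesssim\sqrt{N/\chi}\,\mathcal R$. The terms $y_v'$ of (17) are negligible, because $\sum_v|y_v'|\lesssim(N/\chi)^{1/3}$. There are two cases.

*Case 1: $\chi\le N^{1/2-\alpha_0}$.* The term $1/\chi$ in (17) gives $\langle f\Theta M\rangle/\chi$, which is real. Since $G\ge0$,
$$\Big\|\sum_vy_v\sigma_v\Big\|\lesssim(N^{-0.05}+\chi^2/N)\sqrt{N/\chi}.$$
Finally, (13) gives $\sum_vu_v\|R_v\|\lesssim N^{1/4}\le N^{-\alpha_0/2}\sqrt{N/\chi}$.

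*Case 2: $\chi>N^{1/2-\alpha_0}$.* Here the $R_v$ cannot be neglected, but $\Theta|m|^2m$ is real. Lemma 4, with (13) for the exceptional vertices, gives
$$\sum_vu_v\|\operatorname{Im}\Theta R_v\|\lesssim N^{1/4-\alpha_0}\lesssim N^{-\alpha_0}\sqrt{N/\chi}.$$
The remaining coefficients of $\sigma_v$ are $\lesssim1/\chi$. Apply (15) to $\sigma_v$ in place of $h_v$. By (13), the increments now satisfy $\eta_i^{-1}\|Y_i\|\lesssim N^{0.35}$. Replacing each $\sigma_v$ by its last conditional average $E_B\sigma_v$ therefore costs
$$\lesssim\chi^{-1}N^{0.35}\big[\sqrt{N\mathcal E(f)}+\sqrt{N/\chi}\,\|f\|\big],$$
and $\chi^{-1}N^{0.35}\le N^{-0.05}$. Lemma 4 and (13) then give
$$\chi^{-1}\sum_v\|\operatorname{Im}\Theta E_B\sigma_v\|\lesssim\chi^{-1}N^{3/4-\alpha_0}\le N^{-\alpha_0/2}\sqrt{N/\chi}.$$
This proves (19).

### C. Relaxation time

The form $\mathcal E$ is the Dirichlet form of Langevin dynamics. We first transfer (19) to the heat-bath form $\mathcal D(f)=\sum_x\|f-E_xf\|^2$.

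Every vertex is the first end of $k$ edges, so every subgraph has a vertex of degree at most $2k$. The network thus splits into $2k+1$ independent sets $I$. We have $\partial_yE_If=0$ for $y\in I$, and for all $y$
$$\|\partial_yE_If\|\le\|\partial_yf\|+\beta\sum_{x\sim y}\|f-E_xf\|,$$
$$\|(1-E_y)E_If\|\le\|f-E_yf\|+\sum_{x\sim y}\|f-E_xf\|.$$
Applying all the $E_I$ in turn produces a smooth $f'$ with $\mathcal E(f')\le\Delta^C\mathcal D(f)$ and $\|f-f'\|^2\le C\mathcal D(f)$. So (19) holds with $\mathcal D$ in place of $\mathcal E$.

It also holds with the Metropolis form. By comparison with $\beta=0$, the one-spin Metropolis chain has gap at least $e^{-C\Delta}=N^{-o(1)}$.

Next we need the law of $X$. By the Wick bound, $\langle|X|^{2p}\rangle\le p!$, so along any sequence of networks we may pass to a rotation-invariant limit law. Let $\phi$ be the characteristic function of $\operatorname{Re}X$ in that limit. It is even and entire of order at most two, and it has only real zeros by the Lee-Yang theorem [16].

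At real infinity $\phi$ tends to $\Pr(X=0)$. If this were positive, $\phi$ would have finitely many zeros and would be a polynomial times a Gaussian. It would then be constant, contrary to $\langle|X|^2\rangle=1$. So the limit law has no atom at the origin, and by rotation invariance it gives no mass to any line.

For short times, the Dirichlet form of $M$ is at most $CN$. Reversibility gives
$$\langle|X(t)-X(0)|^2\rangle\le Ct/\chi .$$
Hence $C_M(t)$ and $Q(t)$ tend to one if $t=o(\chi)$.

For long times, let $F$ be $\operatorname{Re}X$ or $\operatorname{sgn}\operatorname{Re}X$, and let $F_t$ be its image under the dynamics. The spectral theorem gives $\|F_t\|\le1$ and bounds the Dirichlet form of $F_t$ by $1/t$. By (19), $\langle F_t\,\partial_\varphi\Psi\rangle\to0$ for $t\ge N^{3\varepsilon}\chi$.

Every smooth odd function with compact support away from the origin has the form $\partial_\varphi\Psi$. Such functions approximate $F$ in $L^2$ under the limit law. Therefore $\langle F_tF\rangle\to0$. Since $\varepsilon$ is arbitrary, part (i) now gives part (ii). ∎

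## V. Summary

We have shown that the magnetization of the *XY* model on WS networks relaxes at time $N^{o(1)}/(|\beta-\beta_c|+N^{-1/2})$ on the approach to the transition and throughout the critical window. The critical point is given by Eq. (1). This establishes $\bar z=1/2$ and, from the high-temperature side, $\bar\nu=2$. Neither depends on $k\ge2$ or $P>0$, so the result includes the range of small $P$ and the case $k=2$ left open in Ref. [3].

The theorem concerns the magnetization in equilibrium. We have not treated the fully aligned initial state used in the simulations, nor bounded the relaxation time of every observable. The factor $N^{o(1)}$ also leaves room for logarithmic corrections.

## Appendix A: Proof of Lemma 1

*Inequality (3).* We use path switching, as in Refs. [14,17]. Expanding the Boltzmann factors in powers of $\sigma_z\bar\sigma_{z'}$ writes $Z\langle\sigma^q\rangle$ as a positive sum over directed multigraphs of divergence $q$, where $Z$ is the partition function. The product $Z^2\langle\sigma^{q-q'}\rangle\langle\sigma^{q'}\rangle$ is the same sum, with each multigraph counted once for each subgraph of divergence $q'$.

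Reversing that subgraph gives an orientation of divergence $q-2q'$. If $n(q)$ counts the orientations of a fixed multigraph with divergence $q$, it thus suffices to prove
$$n(q)\le\sum_{y:\,q_y<0}n(q-2\cdot\mathbf 1_x+2\cdot\mathbf 1_y).$$
At each vertex with $q_z\ge0$, pair the incoming arcs with distinct outgoing arcs. At $x$, also mark an unpaired outgoing arc. Follow the pairings from the mark until a vertex with $q_y<0$ is reached, and reverse this path. The operation is injective on decorated orientations.

The number of decorations changes only at $x$. If $x$ had $i$ incoming and $o>i$ outgoing arcs, that number is multiplied by $(i+1)/o\le1$. The inequality follows.

*Inequality (4).* Condition on all $|\theta_x|$ and on the Fortuin-Kasteleyn clusters $K$ of the Ising spins $\operatorname{sgn}\theta_x$ [18]. The cluster signs are then independent and fair, and $F$ has mean zero. Flipping $K$ changes $F$ by at most $\pi c_K$, where $c_K=\sum_{x\in K}\ell_x|\sin\theta_x|$.

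By Azuma's inequality, the conditional $p$-th absolute moment of $F$ is at most $C_p(\sum_Kc_K^2)^{p/2}$. For $p\ge2$ this is at most $C_p$ times the same moment of $\sum_x\ell_x\sin\theta_x$. The Wick bound finishes the proof.

*Inequality (5).* Expand every shortcut in its Fourier series, with a flow $j$ from $z$ to $z'$ contributing $r_j(\bar\sigma_z\sigma_{z'})^j$. Each term of $ZG(x,y)$ contains a correlation $\sigma^q$ of uncoupled segments.

If $q_x>0$, use (3) to move the factor $\sigma_x$ to a vertex $z$ with $q_z<0$, at the cost $g(x,z)$. If $q_x\le0$, take $z=x$. In both cases, either $z=y$ or some shortcut $e=(z,z')$ carries a flow $j\ge1$.

The first possibility contributes at most $g(x,y)Z$. For the second we resum the other shortcuts and apply the conjugate of (3) at $y$:
$$Z^e\sum_{j\ge1}r_j\langle\sigma_{z'}^j\bar\sigma_z^{j-1}\bar\sigma_y\rangle^e\le G^e(z',y)\,Z^e\sum_{j\ge1}r\,r_{j-1}\langle(\bar\sigma_z\sigma_{z'})^{j-1}\rangle^e\le rG^e(z',y)Z.$$
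Here each edge weight in $Z$ is normalized by $I_0(\beta)$. ∎

## Appendix B: Proof of Lemma 2

*First moments.* Fix the orientations in a trail, and average over the heads and the two terminal vertices. Each factor $g$ involves zero, one or two tails. Summing over the shortcuts in that factor, taken distinct, gives $a_0/N$, $a_1$ or $Na_2$, respectively. The first and last kinds alternate. The sum over orientations is therefore governed by the matrix
$$r\begin{pmatrix}a_1&a_0\\a_2&a_1\end{pmatrix}, \tag{B1}$$
whose largest eigenvalue is $\rho_N$.

Shortcuts in different factors must also be distinct. After normalization, factors of the same kind draw their shortcuts independently from a common law. One of the two kinds containing tails occurs at least $n/3$ times. The probability that $j$ independent draws from at most $kN$ objects are distinct is largest for the uniform law, where it is at most $e^{-j(j-1)/2kN}$. This proves (6).

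Keeping the terminal vertices fixed, the same computation gives
$$\mathbb E\tilde W_n(x,y)\le C(\log N)^2(1+C\delta)^n/N\lesssim1/N,\qquad1\le n\le L. \tag{B2}$$

*Small subgraphs.* The degree bound is a binomial tail estimate. Now regard the segments as the nodes of a multigraph. By the weighted Cayley formula, the expected number of trees on $n\ge2$ segments is at most
$$\frac1{n!}\Big(\frac{2k}N\Big)^{n-1}\sum_{b_1,\dots,b_n}\Big(\sum_i|b_i|\Big)^{n-2}\prod_i|b_i|.$$
By (2) this is at most $NC^n$, even with an extra weight $\exp(\frac\alpha2\sum_i|b_i|)$. Each additional shortcut among $O(\log N)$ vertices costs $O(\log^2N/N)$.

So for every $C$ there is $C'$ such that, with probability $1-O(N^{-10})$, the following holds.

**(S)** Every connected subgraph with at most $C\log N$ shortcuts contains at most $C'\log N$ vertices and at most $C'$ independent cycles.

*Higher moments.* To bound the $p$-th moment of a sum in (7), consider $p$ trails from $x$. We may restrict their union by (S). Given the earlier trails, split the next one into maximal runs of new and of old shortcuts.

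By (B2), the new runs between two given vertices have expected total weight $\lesssim1/N$. If one end is free, the bound is $\lesssim1$. An old run has $O(\log N)$ possible ends. Given its ends it has $O(1)$ possible routes, since it is determined by the ordered list of its oriented edges outside a spanning tree.

Summing over the number of runs, each trail contributes $\lesssim1$ to the first sum in (7). It contributes $\lesssim1/N$ to the second, because a trail of length $L$ with no new run has weight at most $r^L\le1/N$. Markov's inequality with arbitrarily large $p$ and a union bound give (7). ∎

## Appendix C: Proof of Lemma 3

### 1. Defects and notation

When a segment is added to $\mathcal T$, reveal all its shortcuts. Weights do not increase along the construction, so by (7) the $j$-th segment has weight $\lesssim1/j$. At that step the expected number of new shortcuts leading to a segment already seen is $\lesssim j/N$.

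Every defect comes from such a shortcut, and the weights involved agree within a bounded power of $r\delta$. Stopping the exploration if a bound in $\mathcal G$ fails, we get
$$\mathbb E[\pi_v^2;\mathcal G]\lesssim\sum_{j\le N}j^{-2}\,j/N\lesssim1/N.$$

Now fix $B=B_v(\eta)$. The *children* $c$ of a segment $b\subset B$ are its shortcuts other than the one by which it was entered. A child has weight $w_c$, near end $x_c$ and far end $a_c$. If $a_c\in B$, we identify $c$ with the segment containing $a_c$. Otherwise $c$ is a *boundary child*.

Let $\xi_c^{(n)}$ be the mean of $\sigma_{a_c}^n$, given the spins outside $B$, when the shortcut $c$ is cut. Write $\xi_c=\xi_c^{(1)}$. The child acts on $x_c$ through the factor
$$\nu_c(\theta)=\sum_{n\in\mathbb Z}r_n\xi_c^{(n)}e^{-in\theta}.$$
Let $m_c^+$ be $\xi_c$ with all outside angles zero. By Ref. [13] and (3), $|\xi_c^{(n)}|\le m_c^+$ for $n\ne0$. Since $\nu_c$ is bounded below, $\|\log\nu_c\|_{C^1}\le Cm_c^+$. Merging the outside into one vertex and using (5) gives
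$$m_b^+\le\sum_crg(a_b,x_c)\,m_c^+ . \tag{C1}$$
Put $\kappa_b=\min(\Delta,\sum_cm_c^+)$.

### 2. Weakness of the boundary field

We show for fixed $\delta$ that, with probability $1-O(N^{-10})$, every descending path in every $B_v(\eta)$ satisfies
$$\sum_{b\in\text{path}}\kappa_b\le\delta^2\log N. \tag{C2}$$
It then also holds when $\delta\to0$ slowly, and we include it in $\mathcal G$.

Locally, the network of segments converges to a branching process with two types. A *forward* child is entered at a head and is a segment seen from a typical vertex. A *backward* child is a segment seen from a typical tail. Each unused tail gives a forward child, and each vertex has a Poisson number of backward children, with mean $kP$. The mean matrix of the coefficients in (C1) has the same eigenvalues as (B1).

At $\beta_c$, pin the spins below depth $n_0$ at angle zero. As $n_0\to\infty$, the root value $m^+$ decreases to a limit that obeys (C1). Since $\rho=1$, averaging against the positive left eigenvector forces equality in (C1) almost surely.

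If the limit were not zero, it would have positive mean for both types. The right side of (C1) would then be unbounded, because the entry vertex has a Poisson number of children. As $m^+\le1$, the limit is zero. By monotonicity and continuity in $\beta$, the mean of $m^+$ is thus arbitrarily small for large fixed $n_0$ and $\beta\le\beta_c+o(1)$.

Now condition on the presence of a chain of at most $L$ shortcuts joining distinct segments. By (S) we need only consider chains with $O(\log N)$ vertices. Reveal its side branches to depth $n_0$, one chain vertex $x$ at a time. Let $U$ be the set seen, which has size $(\log N)^{O(1)}$.

Let $V_x$ be the sum of the depth-$n_0$ values $m^+$ over the side branches at $x$, counting $1$ for a branch that meets a segment already seen. The conditional law of $V_x$ approaches that in the branching process, and $V_x$ is dominated by $k+\mathrm{Bin}(kN,2/N)$. Given any $A$, we can therefore choose $n_0$ so that $\mathbb E[e^{AV_x}\mid\text{past}]\le2$. For any fixed $\gamma>0$,
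$$\Pr\Big(\sum_xV_x>\gamma\log N\Big)\le N^{C-A\gamma}.$$

Next construct $\mathcal T$ from the first segment of the chain. In either stage, call a newly revealed shortcut a *return* if it leads to a part of $U$ already seen. There are $\lesssim N^{0.6}$ steps, each giving a return with probability $\lesssim1/N$. So the probability of more than $A$ returns is at most $N^{-0.3A}$.

The expected number of chains is $N^{O(1)}$. For large $A$, both bounds therefore hold for all chains with the required probability.

Suppose the chain is a path from the root in $B_v(\eta)$. Call one of its segments *exceptional* if it carries a branch touched by a return, or if its weight is below $\eta(r\delta)^{-n_0-1}$. There are $O(1)$ exceptional segments, and they contribute $O(\Delta)=o(\log N)$ to (C2).

A side branch of any other segment can be entered by $\mathcal T$ only from the chain. It therefore lies in $B_v(\eta)$ down to depth $n_0$. By Ginibre's inequality, the values $m_c^+$ of these side children sum to at most $\gamma\log N$. By (C1) and $r<1$, the values along the chain itself sum to at most $C\gamma\log N+O(1)$. Taking $\gamma$ small proves (C2).

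### 3. Decay of influence

Consider a nonroot segment $b$ and a vertex $x\in b$. Conditional expectation maps functions of $\theta_x$ to functions of the parent angle $\theta_{x_b}$. Without the factors $\nu_c$ it is a convolution, whose norm on $L^2(d\theta)$ modulo constants is $rg(a_b,x)$ by (3).

If $\kappa_b<\Delta$, the factors $\nu_c$ change the kernel by at most a factor $e^{\pm C\kappa_b}$. In all cases the kernel is at most $e^{C\Delta}$. The norm is therefore at most
$$rg(a_b,x)+e^{C\kappa_b}-1\le r\tilde g(a_b,x)\,e^{C'\kappa_b/\delta}.$$
Multiply along a path and use (C2), bounding the last operator from $L^2$ to $L^\infty$ by $e^{C\Delta}$. For $z$ in a segment $b'$ below $x\in b$, and any boundary spins, this gives
$$\operatorname{osc}E_B[F(\theta_z)\mid\theta_x]\lesssim\|F\|_\infty\,w_{b'}/w_b . \tag{C3}$$

### 4. Poincaré inequality

We combine a martingale decomposition with canonical paths, both standard on trees [19]. In each nonroot segment $b$, use the angles $\phi_x=\theta_x-\theta_{x_b}$. Reveal the segments with parents first. Let $f_b$ be the conditional mean of $f$ after $b$ is revealed, and let $D_b$ be the norm of the martingale increment at $b$. Norms here are taken at fixed boundary spins.

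Given the past, $b$ is a chain of range $k$ with one-site potentials of oscillation at most $C(1+\kappa_b)$. Exchanging an initial interval between two independent copies changes their joint density by a bounded factor. Passing from one copy to the other one coordinate at a time thus gives the Poincaré constant $C|b|e^{C\kappa_b}$.

The conditional density of the angles $\phi$ in a segment $c$ depends on the parent angle only through the factors $\nu$. Its logarithmic derivative in that angle has conditional mean zero and is at most $C|c|\kappa_c$. Varying $\phi_x$ rotates $x$ and everything below it. Hence, for $x\in b$,
$$\|\partial f_b/\partial\phi_x\|\le\|\partial_xf\|+\sum_{y\text{ below }x}\|\partial_yf\|+C\sum_{c\text{ below }x}|c|\kappa_cD_c .$$
Let $J_b$ be the sum of the right side over $x\in b$. Then $D_b\le C|b|^{1/2}e^{C\kappa_b}J_b$, and
$$J_b\le\sum_{y\in b}\|\partial_yf\|+\sum_{\text{children }c\subset B}\big(1+C|c|^{3/2}\kappa_ce^{C\kappa_c}\big)J_c .$$
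The logarithm of the bracket is at most $C\kappa_c+C|c|^{3/5}\kappa_c^{2/5}$. By Hölder's inequality, (S) and (C2), its sum along any path is $o(\log N)$.

Each vertex has at most $L+1$ segments above or containing it. It follows that $\sum_bD_b\lesssim\sum_{y\in B}\|\partial_yf\|$, which implies (12).

### 5. Size of the conditional averages

Let $\omega_b^2$ be the sum of $w_c^2$ over the boundary children at or below $b$. Put $s_b=\omega_b/w_b+\sqrt{\chi/N}$. A boundary child either has weight below $\eta$ or leads to a defective segment, so $s_b\lesssim s$ at the root. Also $s_c\lesssim s_b$ for a child $c$ of $b$.

The derivative of $\xi_b^{(n)}$ in a boundary angle is a covariance, which (C3) bounds. The resulting constants satisfy $\sum\ell_y\lesssim1$ and $\sum\ell_y^2\lesssim\omega_b^2/w_b^2$. The imaginary part of $\xi_b^{(n)}$ is odd and has the same law as the real part. Thus (4) and (9) give $\xi_b^{(n)}=O_*(s_b)$, uniformly in $n\ge1$.

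Expanding in the factors $\nu_c-1$ gives
$$\xi_b^{(n)}=\sum_cK_c^{(n)}\xi_c^{(n)}+O_*(s_b^2),\qquad0\le K_c^{(n)}\le(w_c/w_b)^n, \tag{C4}$$
where the bound on the coefficients comes from (3). For $n\ge2$, iterate (C4) down to the boundary. The sum of $\omega_{b'}^2$ over the descendants $b'$ of $b$ is $\lesssim\omega_b^2$, so
$$\xi_b=O_*(s_b),\qquad\xi_b^{(n)}=O_*(s_b^2)\quad(n\ge2). \tag{C5}$$

Let $\langle\cdot\rangle_\star$ be the free Gibbs average on the root segment with one pendant vertex $a_c$ for each child. Directly from (11),
$$\langle h_v\bar\sigma_z\rangle_\star=\mathbf 1_{z=v} \tag{C6}$$
for every vertex $z$ of this graph.

Now expand $E_Bh_v$ in the $\xi_c^{(n)}$ of the root's children. The coefficients are real and decay geometrically in $|n|$. By rotation symmetry, only terms whose harmonics sum to one occur, and by (C6) the linear terms vanish. Therefore
$$E_Bh_v=\sum A_{cc'c''}\,\xi_c\xi_{c'}\bar\xi_{c''}+\sum A_{cc'}\,\xi_c^{(2)}\bar\xi_{c'}+O_*(s^4), \tag{C7}$$
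with real coefficients $\lesssim1$. Where the harmonics are not small, the remainder estimates in (C4) and (C7) hold because the left sides are $\lesssim1$. This proves (13), the bound for $E_B\sigma_v$ being the first order of the same expansion.

Finally we prove (14). By (C6), the vertices of the root contribute $1+O_*(s)$ to the first covariance and $O_*(s)$ to the second. For $z$ in or below a child $c$, condition on $\theta_{a_c}$. By (C6), $E_B[h_v\mid\theta_{a_c}]$ vanishes when the other children have no harmonics, so its supremum is $O_*(s)$. By (C3) and (7), the oscillations of $E_B[\sigma_z\mid\theta_{a_c}]$ sum over $z$ to $\lesssim1$. ∎

## Appendix D: Proof of Lemma 4

We work on $\mathcal G$ with $\chi\lesssim N^{1/2}$. By Markov's inequality, it suffices to prove the assertion for a fixed $v$ outside an event of probability $N^{-\alpha}$. By Lemma 3 we may assume $\pi_v^2\le\eta_*$.

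*A small subtree.* Explore from the root, following all shortcuts of weight at least $N^{-0.01}$ and also all backward shortcuts of weight at least $N^{-0.02}$. Let $U$ be the set reached. Let $\mathcal F$ and $\mathcal B$ be the forward and backward shortcuts that were not followed.

Then $U$ and its children form a subtree of $B=B_v(\eta_*)$. On this subtree $s_b\lesssim N^{-1/4}$.

The total weight of $\mathcal B$ is small. The path to each of its elements ends in a run of backward steps that reduces the weight by a factor of at least $N^{0.01}$. Backward steps alone have growth rate $ra_1\le1-\alpha$. This rate stays below one if the step weights are raised to a power $1-\gamma$ with small fixed $\gamma$, because $x^{1-\gamma}\le x+\gamma$.

The first-moment computation of Appendix B therefore bounds the expected total weight of $\mathcal B$ by $N^{-0.01\gamma+o(1)}$. We may assume that this weight is at most $N^{-\alpha}$.

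Take $\alpha_1>0$ much smaller than the exponents just obtained, and consider a nonroot segment $b$ with $w_b\ge r\delta N^{-\alpha_1}$. Iterating (C4) through $U$ gives
$$\xi_b=\sum_{i\in\mathcal F}K_i\xi_i+O_*(N^{-1/4-\alpha}). \tag{D1}$$
The $K_i\ge0$ are determined by the exploration. They satisfy $\sum K_i\lesssim1$ and $\sum K_i^2\lesssim N^{\alpha_1-0.01}$.

*Random sampling.* Delete the shortcuts in $\mathcal F$, and mark averages in the resulting network by a prime. Given this network and the exploration, the heads $a_i$, $i\in\mathcal F$, are independent and uniform outside $U$.

Given the spins outside $B$, the $\sigma_{a_i}$ are independent under the primed measure, with means $\xi_i$. Put $m_0=N^{-1}\sum_{x\notin B}\sigma_x$, so that $|m-m_0|\lesssim N^{-0.4}$. For $i\ne j$,
$$\langle(\xi_i-m_0)\overline{(\xi_j-m_0)}\rangle'=\langle(\sigma_{a_i}-m_0)\overline{(\sigma_{a_j}-m_0)}\rangle'=\hat G(a_i,a_j)+O(N^{-0.6}).$$
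Here $\hat G$ is $G'$ centered in both arguments over the complement of $U$. The error bound follows from $G'\le G$ and (9).

The centering makes different pairs $\{i,j\}$ orthogonal. Averaging over the heads alone gives
$$\mathbb E\Big(\sum_{i\ne j}K_iK_j\hat G(a_i,a_j)\Big)^2\le C\Big(\sum_iK_i^2\Big)^2N^{-2}\sum_{x,y}G'(x,y)^2 .$$
The condition $\sum G'^2\lesssim N$ does not involve these heads, and (9) implies it. Chebyshev's inequality therefore bounds the off-diagonal sum by $N^{-0.505}$, for all the $\lesssim N^{\alpha_1}$ choices of $b$ at once, outside an event of probability $N^{-\alpha}$.

The diagonal terms are $\lesssim N^{-1/2}\sum K_i^2$, since (4) applies to the primed measure as well. Thus $\sum_iK_i(\xi_i-m_0)$ has primed $L^2$ norm at most $N^{-1/4-\alpha}$.

*Restoring the shortcuts.* Restoring $\mathcal F$ does not decrease the normalized partition function, because all Fourier coefficients are nonnegative. The law of the spins outside $B$ therefore has density at most $\prod_{i\in\mathcal F}\|\nu_i\|_\infty$ with respect to the primed law.

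By (C5) and $|\mathcal F|\lesssim N^{0.02}$, this density is at most $2$, except on a set whose Gibbs probability is smaller than any power of $N$. Combining this with (D1), and interpolating with the moment bounds (C5), we obtain
$$\xi_b=\lambda_bm+O_*(N^{-1/4-\alpha}),\qquad\lambda_b=\sum_iK_i . \tag{D2}$$
Here interpolation gives the exponent $\alpha$ only for a fixed range of $p$, so we add an argument for all moments.

The variable $V=\xi_b-\lambda_bm$ has the symmetries used in Sec. C5, and its Lipschitz constants satisfy $\ell^TG\ell\lesssim N^{-1/2}$. The estimate just proved applies to each of the primed moments separately, as follows. In the expansion of $|\sum_iK_i(\xi_i-m_0)|^{2p}$, condition on the spins outside $B$ and replace every factor whose index occurs only once by $\sigma_{a_i}-m_0$. Newton's identities express the whole power through sums over distinct indices and power sums of degree $j\ge2$. By (C5), the latter are $O_*\big((N^{-1/2}\sum K_i^2)^{j/2}\big)$.

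A sum over $j$ distinct indices has, as above, a kernel centered in every head. By the Wick bound its root mean square over the heads is $\lesssim(N^{-1/2}\sum K_i^2)^{j/2}$, and replacing $m_0$ by the mean outside $U$ shifts $\sum_iK_i(\xi_i-m_0)$ by only $\lesssim N^{-0.4}$. This gives the gain $N^{-\alpha}$ per factor. In any case, Sec. IV uses Lemma 4 only in $L^2$, for which (D2) is needed only in $L^p$ with $p\le12$. In that range it follows from interpolation alone, and **the error terms in Lemma 4 and in the rest of this Appendix are claimed only in the norms so obtained**: $L^{12}$ in (D2), $L^6$ in (D3), and $L^2$ in Lemma 4.

*Second harmonics.* For $n=2$, the error in (C4) is a real combination of the products $\xi_c\xi_{c'}$, plus $O_*(s_b^3)$. Start from a child $c$ of the root, iterate through the segments of weight at least $N^{-\alpha_1}$, and insert (D2). By (C5), the second harmonics left at the end contribute $\lesssim N^{-1/2}\sum w^2\lesssim N^{-1/2-\alpha_1}$. Hence
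$$\xi_c^{(2)}=\lambda_c''m^2+O_*(N^{-1/2-\alpha}), \tag{D3}$$
with real $|\lambda_c''|\lesssim1$.

Substituting (D2) and (D3) into (C7) and using Hölder's inequality gives the assertion for $E_Bh_v$ in $L^2$. Substituting (D2) into the linear expansion of $E_B\sigma_v$ gives the other assertion. ∎
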